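\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,parskip,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cg}{\mathcal G}
\newcommand{\ce}{\mathcal E}
\newcommand{\cx}{\mathcal X}
\newcommand{\e}{\mathrm e}
\newcommand{\ind}{\mathbf 1}

\title{The contact process on Scale-Free Percolation with general weights:\\ sharp metastability and extinction at criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the contact process on scale-free percolation in $\R^d$ with decay exponent $\alpha\in(d,2d)$ and an arbitrary weight distribution of finite mean. This family includes long-range percolation, and its critical infection rate may be positive. Suppose that $\alpha<d+1$, or that $\alpha<3d/2$ and the weights have finite variance. At every infection rate and every edge density, we prove that the extinction time in a box of volume $n$ is exponentially large in $n$ if and only if the process survives on the infinite graph. The metastable density is then the survival probability. This probability is continuous in the parameters, so the critical process dies out despite the quenched disorder. For all $\alpha\in(d,2d)$, we prove that the exponential phase is open, and that outside it the extinction time is at most $\exp(n^\kappa)$ for an explicit $\kappa<1$. The proofs combine a multi-scale growth argument with a finite-size criterion based on self-duality.
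\end{abstract}

\section{Introduction}

\paragraph{The contact process.}
In the contact process on a graph, infected vertices recover at rate $1$ and transmit the infection along each incident edge at rate $\lambda$. On $\Z^d$ a single critical value $\lambda_c$ governs both the infinite and the finite system. For $\lambda>\lambda_c$ the infection can survive forever on the lattice, and in a box it lasts for a time exponential in the volume. For $\lambda\le\lambda_c$ it dies out on the lattice, the case $\lambda=\lambda_c$ being the theorem of Bezuidenhout and Grimmett \cite{BG}. We refer to \cite{Lig} for this theory. On a random graph it raises two questions.

\paragraph{Metastability and the infinite graph.}
The first question is whether exponentially long survival on finite graphs begins exactly at the critical value of the limiting graph. Jahnel, L\"uchtrath and M\"onch \cite{JLM} showed that on sparse graphs it cannot begin earlier. Together with a result of Nam, Nguyen and Sly \cite{NNS}, this gives equality for the configuration model. For spatial random graphs, the lower bounds we know of either need a large infection rate \cite{MMVY,SV}, or concern graphs whose hubs sustain the infection at every rate \cite{LMSV,GG,BHSV}. Large cliques play the part of the hubs in the recent work \cite{KSV} on random intersection graphs. These methods do not reach a critical value that is positive and unknown.

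\paragraph{Extinction at criticality.}
The second question is whether the critical process dies out. The argument of \cite{BG} restarts the process many times in the same region of space and needs fresh randomness each time. It extends to environments that are refreshed in time \cite{SW} and to translation-invariant long-range rates \cite{BN}. In a static environment, a restart meets a part of the graph about which negative information is already known. Block constructions avoid this in a half-space \cite{CY}, but it remains an obstacle in the full space.

\paragraph{Scale-free percolation.}
Scale-Free Percolation (SFP) was introduced in \cite{DHH} and moved to the continuum in \cite{DW}. Its vertices form a Poisson process $\cx$ of unit intensity in $\R^d$ and carry i.i.d.\ weights $W_x\ge1$. Given these, each pair $x,y$ is joined independently with probability
\begin{equation}\label{eq:p}
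p_{x,y}=1-\exp\Big(-\rho\,\frac{W_xW_y}{\|x-y\|^\alpha}\Big).
\end{equation}
Barnier, Hoscheit, Salvi and Vergu \cite{BHSV} studied the contact process on this graph for Pareto weights. For $\alpha\in(d,2d)$, degrees of finite variance and $\rho$ above the percolation threshold $\rho_c$, they proved that the extinction time in a box of volume $n$ is at least $\exp(cn(\log n)^{-A})$ for every $\lambda>0$. Their proof stores the infection in stars of growing degree. We keep the long-range geometry and drop the assumption on the tail of the weights. Constant weights, which give continuum long-range percolation, are allowed.

\subsection{Our contribution}

Throughout the paper,
\[
d\ge1,\qquad \alpha\in(d,2d),\qquad W\ge1,\qquad \E[W]<\infty .
\]
Let $\cg$ be the infinite graph and $\cg_n$ its restriction to $[0,n^{1/d})^d$. Let $(\xi^{\cg_n}_t)$ be the contact process on $\cg_n$ started from full occupancy, and $\tau_{\cg_n}$ its extinction time. Under the Palm measure $\P_0$ a vertex is added at the origin, and we write $(\xi_t^0)$ for the process on $\cg$ started from that vertex. Put
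\[
\theta(\lambda,\rho)=\P_0\big(\xi^0_t\ne\emptyset\text{ for all }t\big),\qquad
\lambda_c(\rho)=\inf\{\lambda>0:\theta(\lambda,\rho)>0\},
\]
and fix the exponents
\[
\eta=\frac{2d-\alpha}{40},\qquad \kappa=1-\frac{\eta}{4d}.
\]
Our main result answers both questions under the hypothesis
\begin{equation}\label{H}\tag{H}
\alpha<d+1,\qquad\text{or}\qquad \alpha<3d/2\ \text{ and }\ \E[W^2]<\infty .
\end{equation}
In dimension one, \eqref{H} holds on the whole range $\alpha\in(1,2)$.

\begin{thm}\label{main}
Assume \eqref{H} and let $\lambda,\rho>0$.
\begin{enumerate}[label=(\roman*)]
\item If $\theta(\lambda,\rho)>0$, there is $c>0$ such that $\P(\tau_{\cg_n}\ge\e^{cn})\to1$. Moreover, whenever $t_n\to\infty$ and $t_n\le\e^{cn}$,
\[
\frac{|\xi^{\cg_n}_{t_n}|}{n}\longrightarrow\theta(\lambda,\rho)\quad\text{in probability.}
\]
\item If $\theta(\lambda,\rho)=0$, then $\P\big(\tau_{\cg_n}\le\exp(n^\kappa)\big)\to1$.
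\item The function $\theta$ is continuous on $(0,\infty)^2$. In particular, if $0<\lambda_c(\rho)<\infty$, the contact process dies out at $\lambda_c(\rho)$.
\end{enumerate}
\end{thm}

We do not know of an earlier result in the literature that identifies the threshold for exponential survival, or proves extinction at a positive critical rate, on a static spatial random graph in the full space.

The second theorem does not need \eqref{H}. Let $Q_L=[-L,L]^d$, let $\xi^{0,Q_L}$ be the process started from the origin and confined to $Q_L$, and define
\[
\chi(L)=\sup_{t\ge0}\E_0\big|\xi_t^{0,Q_L}\big|,\qquad
\ce=\big\{(\lambda,\rho):\ \chi(L)>L^{d-\eta}\text{ for an unbounded set of }L\big\}.
\]

\begin{thm}\label{dich}
Let $\alpha\in(d,2d)$.
\begin{enumerate}[label=(\roman*)]
\item If $(\lambda,\rho)\in\ce$, then $\theta(\lambda,\rho)>0$ and $\P(\tau_{\cg_n}\ge\e^{cn})\to1$ for some $c>0$.
\item If $(\lambda,\rho)\notin\ce$, then $\P\big(\tau_{\cg_n}\le\exp(n^\kappa)\big)\to1$.
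\item The set $\ce$ is open.
\end{enumerate}
\end{thm}

Thus an extinction time of the form $\exp(n^{1-o(1)})$ is always exponential. As a by-product, the logarithmic correction in \cite[Theorem 1.1(ii)]{BHSV} can be removed, since the weights considered there have finite mean.

For $\rho>\rho_c$ the graph contains an infinite path, so $\lambda_c(\rho)<\infty$. We include the following auxiliary fact only to show that the threshold in Theorem \ref{main} need not be zero.

\begin{prop}\label{pos}
If $\E[\exp(bW^{d/\alpha})]<\infty$ for some $b>0$, then $\lambda_c(\rho)>0$ for every $\rho$.
\end{prop}

\subsection{Techniques and outline of the paper}

Since $\lambda$ may be arbitrarily close to $\lambda_c$, no explicit subgraph such as a star is available to store the infection. We extract the storage from the survival hypothesis itself, in three steps.
\begin{itemize}
\item A set of total weight $s$ has about $sL^{d-\alpha}$ edges of length $L$ or more. A surviving infection must have many such edges, as otherwise it would have a fair chance of dying late. Under \eqref{H} we deduce that it collects weight much larger than $L^{\alpha-d}$ without leaving $Q_L$.
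\item Its long edges then start independent copies of the infection in unexplored boxes. This replaces the restarts of \cite{BG}. After iteration, $\ell^{d-o(1)}$ vertices of $Q_\ell$ are infected at the same time.
\item By self-duality, the vertices that a given vertex is likely to infect are also likely to infect it. One edge between two such sets therefore carries the infection in both directions. This turns a single outbreak into a closed network that can be used again and again.
\end{itemize}

The first step adapts the observation that a surviving process has many exits, which goes back to \cite{BGN,BG}. The second follows the renormalisation of long-range percolation in \cite{NS,Ber}; Berger \cite{Ber} used it to prove that there is no infinite cluster at criticality when $\alpha\in(d,2d)$. His argument starts from the positive density of the unique infinite cluster. We have no such information about the set of vertices reached by the infection, and this is why \eqref{H} appears. The final comparison with a discrete-time process is in the spirit of \cite{MMVY,BHSV}.

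\begin{rem}
When \eqref{H} fails, we do not prove that $\theta>0$ implies $(\lambda,\rho)\in\ce$. The only missing ingredient is Proposition \ref{seed}. We prove nothing for $\alpha\ge2d$, and we do not claim that $\kappa$ is optimal.
\end{rem}

Section \ref{sec:prelim} fixes the notation and studies the contact process on a deterministic structure that we call a chain. Theorem \ref{dich} is proved in Section \ref{sec:dich}, Theorem \ref{main} in Section \ref{sec:main}, and Proposition \ref{pos} in Section \ref{sec:pos}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Construction and basic properties}\label{sec:model}

We attach independent uniform variables $U_{x,y}$ to the pairs of vertices, and draw the edge $\{x,y\}$ when $U_{x,y}\le p_{x,y}$. For weights $w,w'\ge1$, scaling gives
\begin{equation}\label{eq:int}
\int_{\R^d}\big(1-\e^{-\rho ww'\|y\|^{-\alpha}}\big)\,dy=c_{d,\alpha}(\rho ww')^{d/\alpha}\le Cww' ,
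\end{equation}
so $\cg$ is almost surely locally finite. We freely use the Mecke formula and the thinning theorem for Poisson processes \cite{LP}.

We use the graphical construction \cite{Lig}. Each vertex carries recovery marks at rate $1$. Each ordered pair of vertices carries arrows at rate $\lambda$, which are used only if the edge is present. Infection paths have finitely many jumps. For a vertex $x$ and a set $B$, let $\xi_t^{x,B}$ be the set of $y$ such that an infection path with vertices in $B$ leads from $(x,0)$ to $(y,t)$. We write $P_\cg$ and $E_\cg$ for probability and expectation given the graph. Reversing time gives self-duality, in particular
\begin{equation}\label{eq:dual}
P_\cg(y\in\xi_t^{x,B})=P_\cg(x\in\xi_t^{y,B}),\qquad
E_\cg|\xi_t^{\cg_n}|=\sum_{x\in\cg_n}P_\cg(\xi_t^{x,\cg_n}\ne\emptyset).
\end{equation}

\textbf{Notation.} Put $Q_L(x)=x+Q_L$. The \emph{trace} of a process is the set of vertices that it ever infects. We write $R$ for the trace of $\xi^0$, $R_L$ for the trace of $\xi^{0,Q_L}$, and $R_{L,T}$ for the part of $R_L$ infected by time $T$. For a set $S$ of vertices,
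\[
w(S)=\sum_{x\in S}W_x,\qquad w_h(S)=\sum_{x\in S}(W_x\wedge h).
\]
Let $\theta^*=\P_0(|R|=\infty)$. The process dies out on every finite graph, so $\theta\le\theta^*$. Constants $c,C>0$ may depend on $d$, $\alpha$, the law of $W$ and $(\lambda,\rho)$. Those in Lemmas \ref{blocks} and \ref{step} and in the proof of Proposition \ref{chain} can be chosen uniformly for $(\lambda,\rho)$ in a compact subset of $(0,\infty)^2$. We call such a choice \emph{locally uniform}.

\begin{lem}\label{cont}
For fixed $L,T,s,t$, the quantities $\P_0(w(R_{L,T})\ge s)$ and $\E_0|\xi_t^{0,Q_L}|$ are continuous in $(\lambda,\rho)$. The function $\theta^*$ is upper semicontinuous.
\end{lem}

\begin{proof}
Couple all values of $\rho$ through the variables $U_{x,y}$. Couple all values of $\lambda$ by giving the arrows labels in $(0,\infty)$ and keeping those with label at most $\lambda$. Fix $(\lambda,\rho)$. Almost surely, the finitely many edges and arrows in $Q_L\times[0,T\vee t]$ are the same for all nearby parameters. The first claim follows by dominated convergence. If $R$ is finite, the process dies in finite time and $R$ has finitely many neighbours at density $\rho+1$. Hence $R$ is almost surely the same for all nearby parameters, and Fatou's lemma gives the second claim.
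\end{proof}

Consider a process started from one vertex, on a locally finite graph with weights in $[1,h]$, and let $s\ge h$. List the vertices of the trace in the order of their first infection times $\sigma_x$, and stop as soon as the total weight is at least $s$. The resulting set $S$ is the \emph{trace stopped at weight $s$}; it is the whole trace if that weight is never reached. Its weight is at most $2s$. We call $x\in S$ \emph{$\varepsilon$-lasting} if it has no recovery mark in $(\sigma_x,\sigma_x+\varepsilon]$.

\begin{lem}\label{lasting}
With probability at least $1-4\varepsilon$, the vertices of $S$ that are not $\varepsilon$-lasting have total weight at most $s/2$.
\end{lem}

\begin{proof}
Whether $x\in S$ is known at the stopping time $\sigma_x$. The expected weight in question is therefore at most $2s\varepsilon$, and Markov's inequality applies.
\end{proof}

\subsection{The contact process on chains}

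\begin{defn}
Fix a graph, $t\ge0$ and $a\in(0,1/2)$, and put $m=\lceil a^{-4}\rceil$.
\begin{itemize}
\item A \emph{cell} is a finite set $B$ of vertices with a distinguished \emph{centre} $x_B\in B$. Its \emph{port} is $O_B=\{y\in B: P_\cg(y\in\xi_t^{x_B,B})\ge a\}$.
\item A \emph{block} consists of disjoint cells $B_1,\dots,B_m$ and, for each ordered pair $i\ne j$, an edge from a vertex $y_{ij}\in O_{B_i}$ to a vertex $y'_{ij}\in O_{B_j}$. For each $i$, the vertices $y_{ij}$, $j\ne i$, must be distinct.
\item An \emph{$(a,t)$-chain of length $J$} is a sequence of $J$ disjoint blocks such that the ports of the first cells of any two consecutive blocks are joined by an edge.
\end{itemize}
Let $c_\lambda=\e^{-2}(1-\e^{-\lambda})$. A block is \emph{active} if at least $c_\lambda a^{-2}/8$ of its centres are infected.
\end{defn}

The number $c_\lambda$ is the probability that, during a given unit time interval, a given oriented edge carries an arrow and neither endpoint has a recovery mark. We then say that the edge \emph{transmits}.

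\begin{prop}\label{chain}
There is a locally uniform $a_0>0$ such that the following holds for all $(a,t)$-chains with $a\le a_0$.
\begin{enumerate}[label=(\alph*)]
\item If one centre of a block is infected, the process confined to that block makes it active at time $2t+1$ with probability at least $a/4$.
\item If $J$ is large and one block is active, the process survives up to time $\e^{J/2}$ with probability at least $1/2$.
\item The probability in (b) tends to $1$ as the number of initially active blocks tends to infinity, uniformly over chains.
\end{enumerate}
\end{prop}

We first record the standard contour estimate that we need; compare \cite{Dur}. Let the sites of $\{1,\dots,J\}\times\{0,1,\dots\}$ be open independently with probability $p$. Given $\zeta_0$, let $\zeta_{r+1}$ consist of the $i'\in\{1,\dots,J\}$ such that $|i'-i|\le1$ for some $i\in\zeta_r$ with $(i,r)$ open.

\begin{lem}\label{op}
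Let $r_J=\lfloor\e^{J/2}\rfloor$. There is $p<1$ such that $\P(\zeta_{r_J}\ne\emptyset)\ge1/2$ for $\zeta_0\neq\emptyset$ and $J$ large, and $\P(\zeta_{r_J}\ne\emptyset)\to1$ as $|\zeta_0|\to\infty$.
\end{lem}

\begin{proof}
Start from one site and suppose that the set of reached sites occupies $H<\infty$ rows. Draw sites as unit squares. Follow the boundary between the reached set and the unbounded component of its complement from left to right, with the reached set on the right-hand side.

The site to the right of a rightward step is closed. The same is true of an upward step not followed by a leftward step, and of a downward step not preceded by one. There are at least as many rightward steps as leftward ones. So a contour of length $\ell$ determines at least $\ell/12$ closed sites.

Either the contour ends at a bottom corner of the initial square and $\ell\ge H$, or it joins the two walls and $\ell\ge J$. There are at most $4^\ell$ contours with a given endpoint. For $p$ close to $1$ we obtain
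\[
\P(s\le H\le r)\le\e^{-2s}+r\e^{-J}\qquad(1\le s\le r).
\]
Taking $s=1$ gives the first claim. If $|\zeta_0|\ge3s^2$, choose $s$ initial sites at mutual distance more than $2s$. Their events $\{H\ge s\}$ are independent and each has probability at least $1/2$. Hence $\P(\zeta_{r_J}=\emptyset)\le2^{-s}+s(\e^{-2s}+\e^{-J/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chain}]
Put $t_1=2t+1$ and consider a single block. Call $i$ \emph{successful} if $\xi_t^{x_{B_i},B_i}$ contains at least $a(m-1)/2$ of the $m-1$ vertices $y_{ij}$. The expected number that it contains is at least $a(m-1)$. So $i$ is successful with probability at least $a/2$, independently for different $i$.

Condition on the marks up to time $t$, and suppose that some initially infected centre has a successful index $i$. For each infected $y_{ij}$, consider the event that the edge from $y_{ij}$ to $y'_{ij}$ transmits during $[t,t+1]$ and that an infection path in $B_j$ leads from $(y'_{ij},t+1)$ to $(x_{B_j},t_1)$. By \eqref{eq:dual} this event has probability at least $c_\lambda a$. These events are independent, and their expected number is at least $c_\lambda a^{-2}/4$. By Chernoff's bound, the block is active at time $t_1$ except with probability $\exp(-c_\lambda a^{-2}/32)$. This proves (a). It also shows that an active block is active again after time $t_1$, except with probability at most
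\[
(1-a/2)^{c_\lambda a^{-2}/8}+\exp(-c_\lambda a^{-2}/32)\le2\e^{-c/a}.
\]

By the same use of \eqref{eq:dual}, if the ports of two cells are joined by an edge, then either centre infects the other in time $t_1$ with probability at least $c_\lambda a^2$. Starting from an active block, we go to the centre of its first cell, then to the centre of the first cell of a neighbouring block, and then apply (a). This makes the neighbour active at time $3t_1$ with probability at least $ca^5$. Let $t_2=3t_1\lceil a^{-6}\rceil$. By the Markov property, an active block and its neighbours are all active at time $t_2$, except with probability at most
\[
2(1-ca^5)^{a^{-6}}+Ca^{-6}\e^{-c/a},
\]
which tends to $0$ with $a$. This event uses only the marks in these three blocks and on the two edges between them.

Given the configuration at time $rt_2$, these events form a $2$-dependent family indexed by the blocks; inactive blocks are assigned the sure event. By \cite{LSS}, a $2$-dependent family of events with probabilities close enough to $1$ dominates independent events of any prescribed probability $p<1$. For small $a$, the set of blocks active at time $rt_2$ therefore dominates $\zeta_r$. Lemma \ref{op} gives (b) and (c).
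\end{proof}

\section{Proof of Theorem \ref{dich}: the finite-size criterion}\label{sec:dich}

\subsection{Strategy of the proof}

The following proposition turns a first-moment bound at one scale into a chain of linear length.

\begin{prop}\label{build}
There is a locally uniform $L_*$ with the following property. If $\chi(L)>L^{d-\eta}$ for one $L\ge L_*$, then there are $a\le a_0$, $t\ge 0$ and $c>0$ such that $\cg_n$ contains an $(a,t)$-chain of length at least $cn$ with probability tending to $1$.
\end{prop}

Part (ii) of Theorem \ref{dich} is proved directly in Section \ref{sec:gap}. The other parts then follow.

\begin{proof}[Proof of Theorem \ref{dich}, (i) and (iii)]
Suppose that $\chi(L)>L^{d-\eta}$ for some $L\ge L_*$. Propositions \ref{build} and \ref{chain}(c) give exponentially long survival. Fix $s>0$. By Proposition \ref{chain}(a) and (b), for large $n$ the process started from any centre of the chain is alive at time $s$ with probability at least $a/8$. The Mecke formula gives $n\P_0(\xi^0_s\ne\emptyset)\ge(1-o(1))\,cna/8$. Hence $\theta\ge ca/8$, which proves (i).

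Let $(\lambda,\rho)\in\ce$. Choose $L_*$ valid in a neighbourhood of $(\lambda,\rho)$, and then $L\ge L_*$ with $\chi(L)>L^{d-\eta}$. By Lemma \ref{cont} this inequality holds for all nearby parameters. At those parameters survival is exponentially long, so they belong to $\ce$ by (ii).
\end{proof}

To prove Proposition \ref{build}, fix $t$ with $\E_0|\xi_t^{0,Q_L}|>L^{d-\eta}$ and put $a=L^{-2\eta}$. Tile $\R^d$ by \emph{small cubes} of side $4L$. Group them into \emph{large cubes} of side $\ell_0=4L\lceil a^{-6/d}\rceil$, indexed by $\Z^d$. Since $L^{2d-\alpha}=a^{-20}$ and $\alpha<2d$,
\begin{equation}\label{eq:budget}
L^{2d}\ell_0^{-\alpha}\ge ca^{-8}.
\end{equation}
A large cube is \emph{open} if it contains a block all of whose ports have at least $aL^d$ vertices. We then select one such block, using only the graph inside the cube. Two open cubes are \emph{linked} if an edge joins the ports of the first cells of their selected blocks.

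\begin{lem}\label{blocks}
Let $q,\beta>0$. If $L$ is large enough, locally uniformly, then each large cube is open with probability at least $1-q$. Given the graphs inside all large cubes, open cubes $u,v$ are linked with probability at least $1-\exp(-\beta\|u-v\|^{-\alpha})$, independently for different pairs.
\end{lem}

\begin{lem}\label{path}
Suppose that the conclusion of Lemma \ref{blocks} holds with $q$ small and $\beta$ large, depending only on $d$ and $\alpha$. With probability tending to $1$ as $K\to\infty$, the set $\{0,\dots,K-1\}^d$ contains a self-avoiding path of at least $2^{-d-2}K^d$ open cubes in which consecutive cubes are linked.
\end{lem}

Such a path is a chain. The two lemmas therefore prove Proposition \ref{build}, with $K=\lfloor n^{1/d}/\ell_0\rfloor$.

\subsection{Proof of Lemma \ref{blocks}}

Let $B$ be the set of vertices in a small cube. Call the cube \emph{good} if some choice of centre gives $|O_B|\ge aL^d$. If $x$ lies in the concentric cube of side $2L$, then $Q_L(x)$ lies in the small cube. By the Mecke formula,
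\[
\E\sum_{x,y\in B}P_\cg(y\in\xi_t^{x,B})\ge(2L)^dL^{d-\eta}.
\]
The double sum is at most $|B|^2$, and the event $|B|>2(4L)^d$ contributes $o(1)$ to its expectation. If $|B|\le2(4L)^d$ and the cube is not good, the double sum is at most $CaL^{2d}$. Hence
\[
L^{2d-\eta}\le CL^{2d-2\eta}+CL^{2d}\,\P(\text{good})+o(1),
\]
and $\P(\text{good})\ge a$ for large $L$.

A large cube contains at least $a^{-6}$ small cubes, which are good independently. With probability tending to $1$ as $L\to\infty$, at least $m=\lceil a^{-4}\rceil$ of them are good. Choose $m$ of them as cells, without looking at edges between different small cubes. In each port $O_{B_i}$ choose disjoint subsets $O_{ij}$, $j\ne i$, of size at least $a^5L^d/4$. All weights are at least $1$. By \eqref{eq:p} and \eqref{eq:budget}, the probability that some $O_{ij}$ has no edge to $O_{B_j}$ is at most
\[
m^2\exp\big(-ca^6L^{2d}\ell_0^{-\alpha}\big)\le m^2\exp(-ca^{-2}),
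\]
which tends to $0$. This proves the first claim.

Points of two different large cubes $u,v$ are at distance at most $C\ell_0\|u-v\|$. So two open cubes fail to be linked with conditional probability at most
\[
\exp\big(-ca^2L^{2d}\ell_0^{-\alpha}\|u-v\|^{-\alpha}\big)\le\exp\big(-ca^{-6}\|u-v\|^{-\alpha}\big).
\]
Different pairs of cubes involve different edges. \qed

\subsection{Proof of Lemma \ref{path}}

Let $b_k=(k+k_0)^2$, $K_0=1$ and $K_k=b_kK_{k-1}$. Put $\gamma_k=\prod_{j=1}^k(1-b_j^{-d})(1-2/b_j)$. We take $k_0$ so large that $\gamma_k\ge1/2$ and $b_k^{-8d}\le b_{k+1}^{-5d}/2$ for all $k\ge1$. A box of $\Z^d$ of side $K_k$ is \emph{$k$-good} if it contains a self-avoiding linked path of at least $\gamma_kK_k^d$ open cubes. Let $q_k$ be the probability that it is not, so that $q_0\le q$.

Split a box of side $K_k$ into $b_k^d$ boxes of side $K_{k-1}$. They are $(k-1)$-good independently. Suppose that all but at most one are, and list their paths in some order. We try to link the last fraction $1/b_k$ of each path to the first fraction $1/b_k$ of the next, rounding both up. These links have not been examined, so each attempt fails with probability at most
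\[
\exp\Big(-\beta\Big(\frac{K_{k-1}^d}{2b_k}\Big)^2(\sqrt d\,K_k)^{-\alpha}\Big)\le\exp(-c'\beta b_k).
\]
Here $c'=c'(d,\alpha,k_0)>0$, because $2d>\alpha$ and $K_k$ grows faster than every power of $k$. If all attempts succeed, we concatenate the paths and lose at most a fraction $2/b_k$ of each. The box is then $k$-good. Therefore
\[
q_k\le b_k^{2d}q_{k-1}^2+b_k^d\exp(-c'\beta b_k).
\]
For small $q$ and large $\beta$, induction gives $q_k\le b_{k+1}^{-5d}$.

Now let $K_k\le K<K_{k+1}$. The box of side $K$ contains $\lfloor K/K_k\rfloor^d\le b_{k+1}^d$ disjoint boxes of side $K_k$, which cover at least a fraction $2^{-d}$ of it. With probability tending to $1$, all of them are $k$-good and their paths can be concatenated as above, using the fraction $1/b_{k+1}$. \qed

\subsection{Proof of Theorem \ref{dich}, (ii)}\label{sec:gap}

Suppose that $\chi(L)\le L^{d-\eta}$ for all large $L$. The box $[0,n^{1/d})^d$ is contained in $Q_{n^{1/d}}(x)$ for each of its points $x$. By the Mecke formula, for large $n$ and every $t$,
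\begin{equation}\label{eq:upper}
\E\sum_{x\in\cg_n}|\xi_t^{x,\cg_n}|\le n^{2-\eta/d}.
\end{equation}
Put $k=n^{1-\eta/(3d)}$ and $U=\lfloor\exp(n^\kappa)\rfloor$, and suppose that $\cg_n$ has at most $2n$ vertices. With probability at least $c/n$, a given vertex has a recovery mark within unit time and before sending any arrow along an edge. These events are independent. So a configuration of size at most $k$ dies within unit time with probability at least $q=(c/n)^k$.

It follows that, from any initial state, the expected number of integer times at which $0<|\xi_t|\le k$ is at most $1/q$. Write $\langle\cdot\rangle$ for the average over $t\in\{1,\dots,U\}$. Then
\[
\big\langle E_\cg|\xi_t|\big\rangle\ge k\Big(\big\langle P_\cg(\xi_t\ne\emptyset)\big\rangle-\frac1{qU}\Big).
\]
Apply this to each $\xi^{x,\cg_n}$, sum over $x$ using \eqref{eq:dual}, and apply it once more to $\xi^{\cg_n}$. We obtain
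\[
\Big\langle\sum_{x\in\cg_n}E_\cg|\xi_t^{x,\cg_n}|\Big\rangle\ge k^2P_\cg(\tau_{\cg_n}>U)-\frac{k^2+2nk}{qU}.
\]
Since $k\log n=o(n^\kappa)$, the last term tends to $0$. Taking expectations and using \eqref{eq:upper} gives $\P(\tau_{\cg_n}>U)\le n^{-\eta/(3d)}+o(1)$. \qed

\section{Proof of Theorem \ref{main}: from survival to metastability}\label{sec:main}

\subsection{Strategy of the proof}

We need two propositions. The first derives a local event from survival, and is the only place where \eqref{H} is used. The second amplifies that event.

\begin{prop}\label{seed}
Assume \eqref{H}. For all $M,\delta>0$ there are arbitrarily large $L$ such that, for some $T<\infty$,
\[
\P_0\big(w(R_{L,T})\ge ML^{\alpha-d}\big)\ge\theta^*-\delta .
\]
\end{prop}

\begin{prop}\label{growth}
For each $\delta>0$ there are locally uniform $M$ and $L_{**}$ with the following property. Suppose that $\pi:=\P_0(w(R_{L,T})\ge ML^{\alpha-d})\ge2\delta$ for some $L\ge L_{**}$ and $T<\infty$. Then $(\lambda,\rho)\in\ce$, and for all large $\ell$,
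\[
\P_0\big(|\xi_t^{0,Q_\ell}|\ge\ell^{d-\eta}\text{ for some }t\big)\ge\pi-\delta .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Part (ii) follows from Theorem \ref{dich}, since $\theta=0$ implies $(\lambda,\rho)\notin\ce$.

For (i), assume that $\theta^*>0$. The two propositions give $(\lambda,\rho)\in\ce$, so the extinction time is exponentially large. They also give
\begin{equation}\label{eq:dense}
\liminf_{\ell\to\infty}\P_0\big(|\xi_t^{0,Q_\ell}|\ge\ell^{d-\eta}\text{ for some }t\big)\ge\theta^* .
\end{equation}

\emph{Lower bound on the density.} Put $\ell=n^{1/d}/\log n$, and add a vertex $x$ such that $Q_\ell(x)$ lies in $[0,n^{1/d})^d$. For large $n$, this box has a corner cube $\Gamma$ of side $n^{1/d}/3$ that is disjoint from $Q_\ell(x)$. By Proposition \ref{build}, with probability tending to $1$ the cube $\Gamma$ contains an $(a,t)$-chain of length $J\ge2cn$, where $a,t,c$ do not depend on $n$. By \eqref{eq:dense}, with probability at least $\theta^*-o(1)$ there is a first time $\sigma$ at which $\xi^{x,Q_\ell(x)}$ has at least $\ell^{d-\eta}$ vertices.

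Let $k=\lceil\log n\rceil$. Split the set infected at time $\sigma$ into $k$ nearly equal parts, and split the chain into $k$ nearly equal groups of blocks. The edges between $Q_\ell(x)$ and $\Gamma$ have not been examined. The probability that the $i$th part has no edge to a port in the $i$th group is at most
\[
\exp\big(-c'k^{-2}\ell^{d-\eta}\,n^{1-\alpha/d}\big)=o(1/k),
\]
because $\eta<2d-\alpha$. Choose one such edge for each $i$.

With probability at least $c_\lambda\cdot a\cdot a/4$, the $i$th edge transmits during $[\sigma,\sigma+1]$, its endpoint infects the centre of its cell after a further time $t$, and the block is active at time $\sigma+3t+2$. Here we used \eqref{eq:dual} and Proposition \ref{chain}(a). These $k$ events are independent, so the number of active blocks tends to infinity in probability. By Proposition \ref{chain}(c), the process $\xi^{x,\cg_n}$ is alive at time $\e^{cn}$ with probability at least $\theta^*-o(1)$, uniformly in $x$. By \eqref{eq:dual} and the Mecke formula, for $t_n\le\e^{cn}$,
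\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}n^{-1}\E|\xi^{\cg_n}_{t_n}|\ge\theta^* .
\end{equation}

\emph{Upper bound on the density.} This part is standard; see also \cite{JLM}. Fix $s$ and let $t_n\ge s$. Let $Z_n$ count the $x\in\cg_n$ for which an infection path in $\cg$ leads from $\cx\times\{t_n-s\}$ to $(x,t_n)$. Then $|\xi_{t_n}^{\cg_n}|\le Z_n$. If we require the path to stay in $Q_r(x)$, the count has variance $O(n)$, and its mean decreases by $n\varepsilon_r$, where $\varepsilon_r\to0$ as $r\to\infty$. By duality, $Z_n/n\to\P_0(\xi_s^0\ne\emptyset)$ in $L^1$. Letting $s\to\infty$ gives
\[
\E\big(n^{-1}|\xi_{t_n}^{\cg_n}|-\theta\big)_+\to0 .
\]
Together with \eqref{eq:lower} and $\theta\le\theta^*$, this shows that $\theta=\theta^*$ and that the density converges to $\theta$ in $L^1$. This proves (i). The identity $\theta=\theta^*$ is trivial when $\theta^*=0$, so it holds for all parameters.

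\emph{Continuity.} Upper semicontinuity follows from Lemma \ref{cont}. Let $\theta(\lambda,\rho)\ge4\delta>0$, and take $M$ and $L_{**}$ from Proposition \ref{growth}, valid in a neighbourhood of $(\lambda,\rho)$. By Proposition \ref{seed} and Lemma \ref{cont}, there are $L\ge L_{**}$ and $T$ such that $\pi\ge\theta(\lambda,\rho)-2\delta$ at all nearby parameters. At those parameters, Proposition \ref{growth} gives $\theta^*\ge\theta(\lambda,\rho)-3\delta$. This proves lower semicontinuity, and hence (iii).
\end{proof}

\subsection{Proof of Proposition \ref{growth}}

Fix $h\ge1$ and write $\pi(L,T,s)=\P_0(w_h(R_{L,T})\ge s)$.

\begin{lem}\label{step}
There is $C_0$ such that the following holds. Let $N\ge1$ be an integer, and suppose that
\[
L\ge1,\qquad h\le s,\qquad\rho h\le L^\alpha,\qquad s\ge C_0N^{\alpha+1}L^{\alpha-d},\qquad\pi(L,T,s)\ge\delta .
\]
Then
\[
\pi\big(7NL,\,2T+1,\,\delta^2N^ds/4\big)\ge\pi(L,T,s)-4/N-\exp(-\delta^2N^d/16).
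\]
\end{lem}

\begin{proof}
Reveal the graph and the marks inside $Q_L$. Apply Lemma \ref{lasting} to the weights $W_x\wedge h$. With probability at least $\pi(L,T,s)-4/N$, there is a set $S'$ of $(1/N)$-lasting vertices, all first infected by time $T$, with $w_h(S')\ge s/2$. We condition on such a configuration.

Let $z_j=5Lj$ for $j\in\{1,\dots,N\}^d$. The cubes $Q_{2L}(z_j)$ are disjoint from each other and from $Q_L$, and they lie in $Q_{7NL}$. Points of $Q_L(z_j)$ are within distance $D=7\sqrt d\,NL$ of all points of $Q_L$. Call a vertex $y\in Q_L(z_j)$ a \emph{receiver} if, for some $x\in S'$,
\[
U_{x,y}\le1-\exp\big(-\rho(W_x\wedge h)D^{-\alpha}\big)
\]
and there is an arrow from $x$ to $y$ during $(\sigma_x,\sigma_x+1/N]$. The first condition implies that the edge is present. So a receiver is infected at the time $t_y\le T+1$ of the first such arrow.

Each vertex is a receiver with the same probability, independently of the other vertices and of the graph and marks outside $Q_L$. This probability is at least
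\[
1-\exp\big(-csN^{-1}(NL)^{-\alpha}\big)\ge(2L)^{-d}
\]
if $C_0$ is large. Thin the receivers independently, so that the number $X_j$ kept in $Q_L(z_j)$ is Poisson with mean $\delta$.

Call a kept receiver $y$ \emph{fertile} if the process started from $(y,t_y)$ and confined to $Q_L(y)$ infects a set of $w_h$-weight at least $s$ within time $T$. Let $X_j'$ be the number of fertile receivers in $Q_L(z_j)$. By the Mecke formula, $\E X_j'=\delta\,\pi(L,T,s)\ge\delta^2$. Hence
\[
\P(X'_j\ge1)\ge\E X'_j-\tfrac12\E[X_j(X_j-1)]\ge\delta^2/2 .
\]
The variables $X_j'$ are independent, since the cubes $Q_{2L}(z_j)$ are disjoint. By Chernoff's bound, at least $\delta^2N^d/4$ of them are positive, except with probability $\exp(-\delta^2N^d/16)$. The corresponding infected sets are disjoint and contained in $R_{7NL,2T+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
Let $N_k=N(k+1)^2$. Take the integer $N$ so large that
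\[
\sum_{k\ge0}\big(4/N_k+\exp(-\delta^2N_k^d/16)\big)\le\delta/2,\qquad
\tfrac14\delta^2\,7^{d-\alpha}N^{2d-\alpha}\ge4^{\alpha+1}.
\]
Set $M=(C_0\vee1)N^{\alpha+1}$ and $L_{**}=1\vee(\rho M)^{1/d}$. Given $L$ and $T$ as in the statement, put $h=s_0=ML^{\alpha-d}$, $L_0=L$ and $T_0=T$. A set has weight at least $h$ exactly when its $w_h$-weight is at least $h$. Thus $\pi(L_0,T_0,s_0)=\pi$. Define
\[
L_{k+1}=7N_kL_k,\qquad T_{k+1}=2T_k+1,\qquad s_{k+1}=\delta^2N_k^ds_k/4 .
\]
At each step the ratio $s_k/L_k^{\alpha-d}$ is multiplied by at least $4^{\alpha+1}$, while $N_{k+1}\le4N_k$. So Lemma \ref{step} applies at every step, and $\pi(L_k,T_k,s_k)\ge\pi-\delta/2$ for all $k$. Since $\log L_k\sim2k\log k$,
\[
s_k=L_k^{d-o(1)},\qquad T_k=L_k^{o(1)},\qquad L_{k+1}=L_k^{1+o(1)} .
\]
Apply Lemma \ref{lasting} with $\varepsilon=\delta/8$. With probability at least $\pi-\delta\ge\delta$, at least $s_k/(2h)$ vertices each stay infected for a time $\varepsilon$ within $[0,T_k+1]$. On this event
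\[
\frac1{T_k+1}\int_0^{T_k+1}\big|\xi_t^{0,Q_{L_k}}\big|\,dt\ge\frac{\varepsilon s_k}{2h(T_k+1)}=L_k^{d-o(1)}.
\]
Taking expectations gives $\chi(L_k)\ge L_k^{d-o(1)}$, so $(\lambda,\rho)\in\ce$. Choosing $k$ with $L_k\le\ell<L_{k+1}$ gives the second claim.
\end{proof}

\subsection{Proof of Proposition \ref{seed} when \texorpdfstring{$\alpha<d+1$}{alpha<d+1}}

Since $R_{L,T}\uparrow R_L$ and $R_L$ is finite, it suffices to prove the statement with $R_L$ in place of $R_{L,T}$.

Condition on the graph and the marks in $Q_\ell$. The vertices outside $Q_\ell$ still form a Poisson process. None of them is adjacent to $R_\ell$ with probability at least $\e^{-Y_\ell}$, where
\[
Y_\ell=\rho\,\E[W]\sum_{x\in R_\ell}W_x\int_{\R^d\setminus Q_\ell}\frac{dy}{\|x-y\|^\alpha}
\le C\sum_{x\in R_\ell}W_x\,(\ell-\|x\|_\infty)^{d-\alpha}.
\]
If this happens, then $R=R_\ell$. Hence, for all $\ell$ and $k$,
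\begin{equation}\label{eq:late}
\P_0(k\le|R|<\infty)\ge\E_0\big[\ind_{\{|R_\ell|\ge k\}}\e^{-Y_\ell}\big].
\end{equation}
Let $F=\{|R_L|\ge k,\ w(R_{2L})<M(2L)^{\alpha-d}\}$. Because $\alpha-d<1$, on $F$ we have
\[
\frac1L\int_L^{2L}Y_\ell\,d\ell\le\frac{C\,w(R_{2L})}{L}\int_0^{2L}u^{d-\alpha}\,du\le CM .
\]
Average \eqref{eq:late} over $\ell\in[L,2L]$ and use Jensen's inequality. This gives $\P_0(F)\le\e^{CM}\P_0(k\le|R|<\infty)$. Therefore
\[
\P_0\big(|R|=\infty,\ w(R_{2L})<M(2L)^{\alpha-d}\big)
\le\P_0(|R|=\infty,\ |R_L|<k)+\e^{CM}\P_0(k\le|R|<\infty).
\]
As $R_L\uparrow R$, the right-hand side tends to $0$ when $L\to\infty$ and then $k\to\infty$. \qed

\subsection{Proof of Proposition \ref{seed} when \texorpdfstring{$\alpha<3d/2$}{alpha<3d/2}}

In this range most edges leaving a box may be short. We therefore truncate the edge lengths instead of confining the process. This produces a trace of the right weight whose diameter may be too large, and a second recursion corrects the diameter.

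Let $\cg^{h,L}$ be the subgraph formed by the vertices of weight at most $h$ and the edges of length at most $L$. Let $\pi_h(L,D,s)$ be the $\P_0$-probability that the trace of the origin in $\cg^{h,L}\cap Q_D$ has weight at least $s$. This trace is empty if $W_0>h$.

\begin{lem}\label{base}
Suppose that $\E[W^2]<\infty$. Fix $M_0>0$ and put $s=M_0L^{\alpha-d}$. Then $\liminf_{L\to\infty}\pi_s(L,sL,s)\ge\theta^*$.
\end{lem}

\begin{proof}
Let $R'$ be the trace of the origin in $\cg^{s,L}$, and let $F=\{|R'|\ge k,\ w(R')<s\}$ with $k\ge1$. Condition on $\cg^{s,L}$ and its marks, and suppose that $F$ occurs. We have $R=R'$ if the following two conditionally independent events occur.

The first is that no vertex of weight above $s$ is adjacent to $R'$. By \eqref{eq:int}, its probability is at least $\exp(-Cs\,\E[W;W>s])\ge\exp(-C\E[W^2])$.

The second is that no edge longer than $L$ joins $R'$ to a vertex of $\cg^{s,L}$. Its probability is at least $\e^{-Y}$, where
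\[
Y=\rho\sum_{x\in R'}\ \sum_{y\in\cg^{s,L}:\,\|x-y\|>L}\frac{W_xW_y}{\|x-y\|^\alpha}.
\]
On $F$, the terms with $y\in R'$ add up to at most $\rho s^2L^{-\alpha}=o(1)$. For the other terms we use the Mecke formula. Adding a vertex that does not get infected leaves $R'$ unchanged. So these terms contribute at most $CsL^{d-\alpha}\P_0(F)$ to $\E_0[Y\ind_F]$.

Thus $\E_0[Y\mid F]\le CM_0+1$ for large $L$, and Jensen's inequality gives
\[
\P_0(F)\le C\e^{CM_0}\,\P_0(k\le|R|<\infty).
\]
Since $R'\uparrow R$ as $L\to\infty$, we conclude as in the previous subsection that $\P_0(|R|=\infty,\ w(R')<s)\to0$. Finally, the trace stopped at weight $s$ is connected and has at most $\lceil s\rceil$ vertices. It therefore lies in $Q_{sL}$.
\end{proof}

The next lemma is analogous to Lemma \ref{step}. The new infections no longer live in disjoint boxes, but they are so thin that they rarely meet.

\begin{lem}\label{thin}
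There are $C_1,C_2$ such that the following holds. Let $N\ge1$ be an integer, and suppose that
\[
L'\ge2L\ge2,\qquad 1\le h\le s=C_1N^2(L')^{\alpha-d},\qquad C_2Ns^2\le\delta(L')^d,\qquad\pi_h(L,D,s)\ge\delta .
\]
Then
\[
\pi_h\big(L',\,2D+L',\,\delta Ns/8\big)\ge\pi_h(L,D,s)-4/N-2\e^{-c\delta N}.
\]
\end{lem}

\begin{proof}
\emph{Exploration.} Run the process from the origin in $\cg^{h,L}\cap Q_D$ until its trace has weight at least $s$. Whenever a vertex is infected for the first time, reveal all its neighbours in $\cg^{h,L}$. Let $S$ be the stopped trace. We apply the thinning theorem once for each vertex of $S$. It shows that the unrevealed vertices of $\cg^{h,L}$ form a Poisson process whose intensity is the original one multiplied by
\[
f_S(y)=\prod_{x\in S}\big(1-p_{x,y}\ind_{\{\|x-y\|\le L\}}\big).
\]
By Lemma \ref{lasting}, with probability at least $\pi_h(L,D,s)-4/N$ the set $S'$ of $(1/N)$-lasting vertices of $S$ satisfies $w(S')\ge s/2$. We condition on such an outcome.

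\emph{Receivers.} Let $A_x=\{y:L'/2<\|x-y\|\le L'\}$, and let $|A|$ be its volume. Call an unrevealed vertex $y$ a receiver if, for some $x\in S'$ with $y\in A_x$, we have $U_{x,y}\le1-\exp(-\rho W_x(L')^{-\alpha})$ and there is an arrow from $x$ to $y$ during $(\sigma_x,\sigma_x+1/N]$. These pairs are at distance more than $L$, so they have not been examined. Put
\[
g(y)=\frac{N}{w(S')\,|A|}\sum_{x\in S'}W_x\ind_{\{y\in A_x\}} .
\]
Then $\int g=N$ and $g\le CN(L')^{-d}$. If $C_2$ is large, we have $g\le1/2$ and $\rho h\le(L')^\alpha$. If $C_1$ is large, a vertex at $y$ is then a receiver with probability at least
\[
1-\exp\Big(-cN^{-1}(L')^{-\alpha}\sum_{x\in S'}W_x\ind_{\{y\in A_x\}}\Big)\ge1-\e^{-2g(y)}\ge g(y).
\]
Thin the receivers so that this probability is exactly $g(y)$, and call the other unrevealed vertices \emph{available}. The kept receivers and the available vertices form independent Poisson processes.

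We can generate the kept receivers as follows. Take a Poisson$(N)$ number of i.i.d.\ \emph{proposals}, each with position density $g/N$ and an independent weight distributed as $W$. Discard a proposal $y$ if its weight exceeds $h$, and otherwise discard it with probability $1-f_S(y)$. Except with probability $\e^{-cN}$, there are at least $\lceil N/2\rceil$ proposals.

\emph{New infections.} Treat the first $\lceil N/2\rceil$ proposals in turn. If the $i$th proposal $y$ is not discarded, explore as above from $y$, starting at the time when it is infected. Use only available vertices in $Q_D(y)$ and edges of length at most $L$. Vertices revealed along the way cease to be available. Let $S_i$ be the trace stopped at weight $s$, with $S_i=\emptyset$ for a discarded proposal. Call $i$ a \emph{success} if $w(S_i)\ge s$. The sets $S_i$ are disjoint and belong to the trace of the origin in $\cg^{h,L'}\cap Q_{2D+L'}$.

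Condition on the first $i-1$ explorations, and put $E=S\cup S_1\cup\dots\cup S_{i-1}$. Then $w(E)\le2Ns$, and the available vertices form a Poisson process with intensity factor $(1-g)f_E$. The position of $y$ still has density at most $C(L')^{-d}$.

We can therefore realise the $i$th exploration as follows. Take an independent copy of $\cg^{h,L}$ under $\P_0$, with its marks, and translate its origin to $y$. Then delete each vertex $z$, including $y$, with a probability that is at most $g(z)+\sum_{x\in E}p_{x,z}$. Let $S^*$ be the stopped trace in $Q_D(y)$ before the deletions. It has weight at least $s$ with probability $\pi_h(L,D,s)\ge\delta$. If it does, and none of its vertices is deleted, then $i$ is a success.

The set $S^*-y$, with its weights, is independent of the position of $y$, and $|S^*|\le w(S^*)\le2s$. Integrate over that position using \eqref{eq:int}. The expected number of deleted vertices of $S^*$ is at most
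\[
C(L')^{-d}\big(Ns+s\,w(E)\big)\le CNs^2(L')^{-d}\le\delta/2
\]
if $C_2$ is large. So each $i$ is a success with conditional probability at least $\delta/2$. By Chernoff's bound there are at least $\delta N/8$ successes, except with probability $\e^{-c\delta N}$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{seed}]
We may assume that $\theta^*>0$ and, after decreasing $\delta$, that $\theta^*\ge2\delta$. Let $N_k=N(k+1)^2$ and $M_0=2^{\alpha-d}C_1N^2$. Put $h=s_0=M_0L_0^{\alpha-d}$ and $D_0=s_0L_0$, and define recursively
\[
s_k=C_1N_k^2L_{k+1}^{\alpha-d},\qquad s_{k+1}=\delta N_ks_k/8,\qquad D_{k+1}=2D_k+L_{k+1},
\]
where the first equation defines $L_{k+1}$. Then $L_1=2L_0$ and $(L_{k+2}/L_{k+1})^{\alpha-d}\ge\delta N/128$. Moreover,
\begin{equation}\label{eq:overlap}
N_ks_k^2L_{k+1}^{-d}=C_1^2N_k^5L_{k+1}^{2\alpha-3d}.
\end{equation}
Take $N$ so large that $L_{k+2}\ge4L_{k+1}$, that $s_k$ increases, that the errors in Lemma \ref{thin} add up to at most $\delta/4$, and that \eqref{eq:overlap} decreases in $k$. The last requirement can be met because $\alpha<3d/2$.

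Next take $L_0$ so large that \eqref{eq:overlap} is at most $\delta/C_2$ and, by Lemma \ref{base}, $\pi_h(L_0,D_0,s_0)\ge\theta^*-\delta/4$. Lemma \ref{thin} then applies at every step, and
\[
\P_0\big(w(R_{D_k})\ge s_k\big)\ge\pi_h(L_k,D_k,s_k)\ge\theta^*-\delta/2\qquad\text{for all }k.
\]
Since $D_{k+1}/L_{k+1}\le D_k/(2L_k)+1$ for $k\ge1$, we have $L_k\le D_k\le3L_k$ for large $k$. Hence $s_k/D_k^{\alpha-d}\to\infty$. It remains to take $L=D_k$ with $k$ large, and then $T$ large.
\end{proof}

\section{Proof of Proposition \ref{pos}: a subcritical phase for light tails}\label{sec:pos}

We keep the origin permanently infected and forbid a vertex to recover before its descendants, as is done on trees in \cite{BNNS}. Let $Z=\sum_{\mathcal T}\lambda^{|\mathcal T|-1}$, where the sum runs over the finite subtrees of $\cg$ that contain the origin and $|\mathcal T|$ is the number of vertices.

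Let $z_k(w)$ be the expectation, given $W_0=w$, of the part of $Z$ that comes from trees of depth at most $k$. The multivariate Mecke formula and \eqref{eq:int} give $z_0=1$ and
\[
z_{k+1}(w)=\exp\big(\lambda c_{d,\alpha}(\rho w)^{d/\alpha}\,\E[W^{d/\alpha}z_k(W)]\big).
\]
For small $\lambda$, induction yields $z_k(w)\le\exp(bw^{d/\alpha}/2)$. Hence $Z<\infty$ almost surely. Fix a graph for which this holds.

On a finite subgraph containing the origin, define a process $\mathcal T_t$ of subtrees, started from $\{0\}$. At an arrow along an edge from $x\in\mathcal T_t$ to $y\notin\mathcal T_t$, add that edge. At a recovery mark of a leaf other than $0$, remove that leaf. This chain is reversible with weights $\lambda^{|\mathcal T|-1}$. The return probability of a reversible continuous-time chain is at least the stationary probability, so $P_\cg(\mathcal T_t=\{0\})\ge1/Z$ for all $t$.

Let $\bar\xi_t$ be the contact process started from $\{0\}$ in which the origin never recovers. On the finite subgraph, $\bar\xi_t$ is contained in the vertex set of $\mathcal T_t$. Exhausting $\cg$ gives $P_\cg(\bar\xi_t=\{0\})\ge1/Z$ for all $t$. Therefore $\{0\}$ is a recurrent state of $\bar\xi$ at integer times.

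We have $\xi^0_t\subset\bar\xi_t$. After each visit of $\bar\xi$ to $\{0\}$, the process $\xi^0$ dies within unit time with probability at least $(1-\e^{-1})\e^{-\lambda\deg(0)}$. So it dies out almost surely. \qed

\begin{thebibliography}{99}
\small
\bibitem{BHSV} A.~Barnier, P.~Hoscheit, M.~Salvi and E.~Vergu. The contact process on Scale-Free Percolation. arXiv:2505.10582, 2025.
\bibitem{BGN} D.~Barsky, G.~Grimmett and C.~Newman. Percolation in half-spaces: equality of critical densities and continuity of the percolation probability. \emph{Probab. Theory Related Fields} 90, 1991.
\bibitem{Ber} N.~Berger. Transience, recurrence and critical behavior for long-range percolation. \emph{Comm. Math. Phys.} 226, 2002.
\bibitem{BN} S.~A.~Bethuelsen and F.~Namugera. The truncation property and continuity for the long-range contact process on $\Z^d$. arXiv:2604.15753, 2026.
\bibitem{BG} C.~Bezuidenhout and G.~Grimmett. The critical contact process dies out. \emph{Ann. Probab.} 18, 1990.
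\bibitem{BNNS} S.~Bhamidi, D.~Nam, O.~Nguyen and A.~Sly. Survival and extinction of epidemics on random graphs with general degree. \emph{Ann. Probab.} 49, 2021.
\bibitem{CY} X.~Chen and Q.~Yao. The complete convergence theorem holds for contact processes on open clusters of $\Z^d\times\Z^+$. \emph{J. Stat. Phys.} 135, 2009.
\bibitem{DHH} M.~Deijfen, R.~van der Hofstad and G.~Hooghiemstra. Scale-free percolation. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49, 2013.
\bibitem{DW} P.~Deprez and M.~W\"uthrich. Scale-free percolation in continuum space. \emph{Commun. Math. Stat.} 7, 2019.
\bibitem{Dur} R.~Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12, 1984.
\bibitem{GG} P.~Gracar and A.~Grauer. The contact process on scale-free geometric random graphs. arXiv:2208.08346, 2022.
\bibitem{JLM} B.~Jahnel, L.~L\"uchtrath and C.~M\"onch. Phase transitions for contact processes on sparse random graphs via metastability and local limits. arXiv:2505.22471, 2025.
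\bibitem{KSV} J.~Komj\'athy, M.~Seiler and D.~Valesin. How communities help epidemics persist. arXiv:2611.27843, 2026.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{Lig} T.~Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.
\bibitem{LSS} T.~Liggett, R.~Schonmann and A.~Stacey. Domination by product measures. \emph{Ann. Probab.} 25, 1997.
\bibitem{LMSV} A.~Linker, D.~Mitsche, B.~Schapira and D.~Valesin. The contact process on random hyperbolic graphs: metastability and critical exponents. \emph{Ann. Probab.} 49, 2021.
\bibitem{MMVY} T.~Mountford, J.-C.~Mourrat, D.~Valesin and Q.~Yao. Exponential extinction time of the contact process on finite graphs. \emph{Stochastic Process. Appl.} 126, 2016.
\bibitem{NNS} D.~Nam, O.~Nguyen and A.~Sly. Critical value asymptotics for the contact process on random graphs. \emph{Trans. Amer. Math. Soc.} 375, 2022.
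\bibitem{NS} C.~Newman and L.~Schulman. One dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\le2$. \emph{Comm. Math. Phys.} 104, 1986.
\bibitem{SV} B.~Schapira and D.~Valesin. Extinction time for the contact process on general graphs. \emph{Probab. Theory Related Fields} 169, 2017.
\bibitem{SW} J.~Steif and M.~Warfheimer. The critical contact process in a randomly evolving environment dies out. \emph{ALEA} 4, 2008.
\end{thebibliography}

\end{document}
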